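# Competitive division of the sphere: the logarithmic Minkowski problem is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polytope containing the origin splits into pyramids, one over each facet. The *logarithmic Minkowski problem* asks which normals and pyramid volumes occur together, and more generally which measures are *cone-volume measures*. The answer is known for even data. The general case has remained open.

Cone volumes are the earnings in a competitive division of *bads*. The solutions are therefore critical points of a Nash product, and they can be very numerous. We use this multiplicity to show that the problem has no tractable answer. Recognizing cone-volume measures is strongly NP-hard, already for $2n$ normals in $\mathbb R^n$. Without any complexity assumption, affine sections of the sets of realizable data approximate every compact set. Both results hold whether or not the origin may lie on the boundary. In both, the dimension is unbounded.

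## 1 Introduction and main result

Minkowski's theorem says when given unit vectors and positive numbers are the normals and areas of the facets of a polytope: the vectors must span the space, and their weighted sum must vanish. The logarithmic Minkowski problem of Böröczky, Lutwak, Yang and Zhang [2] replaces the area of a facet by its *cone volume*, the volume of its convex hull with the origin. For a general convex body these volumes form a measure on the unit sphere. The problem is to find necessary and sufficient conditions for a measure to arise in this way.

For even measures and symmetric bodies, [2] gives the answer, called *subspace concentration*. A subspace of dimension $k$ carries at most the fraction $k/n$ of the mass, and in case of equality the rest lies in a complementary subspace. This can be tested in polynomial time by submodular minimization. Without symmetry the condition is sufficient but not necessary, and no characterization is known even for polytopes ([10], [11]).

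Our starting point is an idea from fair division. Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya [1] showed that the competitive divisions of bads correspond to the *critical points* of the product of disutilities on the efficiency frontier. They need not solve a convex program, and there can be exponentially many of them.

A polytope is a competitive division of this kind. The agents are the normals, the bads are the directions in space, and each agent earns her cone volume (Lemma 1). The new feature is that every agent refuses half of the sphere, so a competitive division can fail to exist. We combine the two phenomena. Multiplicity supplies independent discrete choices, and the failure of existence imposes linear inequalities on these choices.

The result is a negative answer to the general problem. *It is strongly NP-hard to decide whether a finitely supported measure is a cone-volume measure.* So no criterion valid in all dimensions can be checked in polynomial time, unless P = NP. Unless NP = coNP, it cannot even consist of exponentially many easy tests, such as one inequality for each subspace or flag spanned by the normals.

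We also prove an unconditional counterpart. *Any two disjoint compact sets can be embedded affinely in a space of data so that the first is realizable and the second is not.*

Both statements let the dimension grow. We make no claim about the difficulty of the problem in a fixed dimension.

## 2 The case of nearly cubical data

All our instances have $2n$ normals with nearly equal masses. We will see that this forces every solution to be a slightly tilted box. Two small examples show what such boxes can do.

**A numerical example.** Consider the polytope in $\mathbb R^3$ given by
$$-1\le x\le 1,\qquad -1\le y_0\le 1+x,\qquad -3\le y_1\le 3+x .$$
The facets $x=1$ and $x=-1$ have cone volumes $7$ and $5/3$. Each of the other four has cone volume $4$. Exchanging $y_0$ and $y_1$ gives a second polytope with the same data. Two more solutions are symmetric in $y_0,y_1$. By formula (3) below they come from the equation
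$$\Big(1+\frac{a^2}{3}\Big)\Big(\frac{63}{(1+a)^2}+\frac{15}{(1-a)^2}\Big)=74,$$
which has a root in $(0,\frac15)$ and a root in $(\frac15,1)$. In these four solutions the ratio of the sides of the middle cross-section is $\frac13,3,1,1$. This is our *switch*.

We attach many switches to one common coordinate $y_0$. This layout resembles Proposition 1(iii) of [1], where many agents independently do or do not share a bad with one central agent.

**Sign constraints.** Suppose the two parallel sides of a trapezoid carry more than half of the mass. Then the heavier one must be the longer one. A pair of parallel facets can thus dictate the direction in which cross-sections grow. When the cross-section is a box, its logarithmic rate of growth is linear in the reciprocals of its sides. Each new coordinate therefore imposes one linear inequality on the switches.

**Contents.** Section 3 reviews the literature, Section 4 defines the model, and Section 5 states the Theorem. Section 6 develops tilted boxes. The longer proofs are in Section 7.

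## 3 Related literature

1. Stancu [3] initiated the discrete problem in the plane. Zhu [4] showed that normals in general position admit arbitrary masses. Böröczky, Hegedűs and Zhu [5] weakened subspace concentration for discrete data. Chen, Li and Zhu [6] proved that subspace concentration suffices for every measure, if the origin may lie on the boundary. See [10] for a survey, and [11], [12] for recent work on the more general dual Minkowski problem.

2. Less is known about necessary conditions. Böröczky and Hegedűs [7] bound the masses of two antipodal points by means of the Brunn–Minkowski inequality. Our Lemma 2 is a stability version of their idea. Liu, Lu, Sun and Xiong [8] characterize the cone volumes of quadrilaterals, including the trapezoid above. Baumbach and Henk [9] show that for fixed normals the cone-volume vectors form a path-connected semialgebraic set. These three papers are the closest to ours.

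3. Chaudhury, Garg, McGlaughlin and Mehta [13] proved that existence of a competitive equilibrium is NP-hard when agents may refuse chores. With finite disutilities an equilibrium exists, and finding one is CLS-complete ([14], [15]). Those reductions choose the disutilities freely, whereas here the geometry dictates them. The link between radial projection and an assignment problem on the sphere appears in Oliker [16].

4. Gritzmann and Hufnagel [17] showed that *reconstructing* a polytope from its facet areas is #P-hard. Existence in that problem is easy to decide.

5. Our Theorem is in the spirit of the universality theorems for the Steinitz problem ([18], [19]). Our universality statement is approximate, and its proof is unrelated to theirs.

## 4 The model

We write $|\cdot|$ for volume or area. Let $K\subset\mathbb R^n$ be a convex body containing the origin, possibly on its boundary. Its support function is $h_K$ and its surface area measure is $S_K$. Its cone-volume measure is $\frac1n h_K\,dS_K$.

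**Definition 1.** *A problem consists of finitely many nonzero vectors $u_i$, with distinct directions and positively spanning $\mathbb R^n$, and masses $\gamma_i>0$. A solution is a body $K$ whose cone-volume measure is $\sum_i\gamma_i\delta_{u_i/\|u_i\|}$.*

By dilation, only the *shares* $m_i=n\gamma_i/\sum_l\gamma_l$ matter. A *share vector* is a positive vector with sum $n$. It is *realizable* if it has a solution. If $F_i$ is the face of $K$ with normal $u_i$ and $b_i=h_K(u_i)$, the share of $u_i$ in $K$ is
$$m_i=\frac{b_i\,|F_i|}{\|u_i\|\,|K|}.\tag{1}$$
For $b>0$ put $P(b)=\{z: u_i\cdot z\le b_i\text{ for all }i\}$.

Now regard $i$ as an agent. Her disutility for a unit vector $v$ is $d_i(v)=(u_i\cdot v)^{-n}$ if $u_i\cdot v>0$, and $+\infty$ otherwise. A *competitive division with incomes $\gamma$* is a measurable partition $(\Omega_i)$ of the sphere, together with a positive price function $\pi$, such that $\int_{\Omega_i}\pi=\gamma_i$ and every $v\in\Omega_i$ maximizes $\pi/d_i$.

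**Lemma 1.** *The following are equivalent:*

*i) some $P(b)$ with $b>0$ is a solution;*

*ii) there is a competitive division with incomes $\gamma$;*

*iii) the function $\Phi(b)=\log|P(b)|-\sum_i m_i\log b_i$ has a critical point.*

**Proof.** The radial function $\rho$ of $P(b)$ satisfies $\rho^n=\min_i b_i^nd_i$. Given i), set $\pi=\rho^n/n$ and give agent $i$ the directions of her facet. In polar coordinates her earning is her cone volume.

Given ii), define $b_i$ by $b_i^n/n=\max\pi/d_i$. Then $\pi\le b_i^nd_i/n$, with equality on $\Omega_i$. Hence $\pi=\rho^n/n$, and $\Omega_i$ is the radial image of facet $i$ up to a null set.

Finally $\partial|P(b)|/\partial b_i=|F_i|/\|u_i\|$. By (1), $b$ is critical exactly when $P(b)$ has the shares $m$. $\blacksquare$

The hyperplane $\sum_ib_i^nD_i=n|P(b)|$ supports the set of feasible disutility profiles $D$. Up to a constant, $\Phi(b)$ is the logarithm of the largest Nash product $\prod_iD_i^{m_i/n}$ among positive $D$ on this hyperplane. So iii) is the dual form of the characterization in [1]. The existence theorem of [1] requires finite disutilities, and does not apply here.

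## 5 Main result

**Theorem.**

*i) It is NP-hard to decide whether a problem has a solution. This holds for problems in $\mathbb R^n$ with $2n$ normals whose coordinates are integers of absolute value at most $8$, and with integer masses bounded by a polynomial in $n$.*

*ii) Let $\mathcal A,\mathcal B$ be disjoint compact subsets of $\mathbb R^d$. There are a dimension $n$, a list of $2n$ normals, and an injective affine map $\xi\mapsto m(\xi)$ from a cube containing $\mathcal A\cup\mathcal B$ to share vectors, such that $m(\xi)$ is realizable for all $\xi\in\mathcal A$ and for no $\xi\in\mathcal B$.*

*In both statements the realizable instances are realized by polytopes with the origin in the interior. The others have no solution, even with the origin on the boundary.*

**Corollary.** *Suppose a problem with rational data has a solution if and only if a fixed polynomial-time test accepts it together with every auxiliary string of polynomial length. Then NP = coNP.*

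Indeed, such a criterion would place an NP-hard problem in coNP.

*Remark 1.* The hardness does not come from computing volumes to high precision. In i), the answer is unchanged when the shares are perturbed by a fixed inverse polynomial in $n$.

## 6 Tilted boxes

Fix a real matrix $c=(c_{kj})$ with rows $k\in R$ and columns $j\in J$, and let $n=|R|+|J|\ge3$. The *normals of $c$* are the $2n$ vectors
$$\pm e_j\quad(j\in J),\qquad -e_k\ \text{ and }\ e_k-\sum_jc_{kj}e_j\quad(k\in R).$$
Writing $c_k$ for row $k$, the polytope $P(b)$ is
$$-b_j^-\le x_j\le b_j^+,\qquad -b_k^-\le y_k\le b_k^++c_k\cdot x .\tag{2}$$
Its shares are denoted $m_j^\pm$ and $m_k^\pm$. The height in direction $k$ above $x$ is $\ell_k(x)=b_k^++b_k^-+c_k\cdot x$.

Write $b_j^\pm=w_j(1\pm p_j)$ and $x_j=w_j(p_j+s_j)$, so that $s$ ranges over $[-1,1]^J$. Let $H_k$ be the value of $\ell_k$ at $s=0$. When all $H_k$ are positive, put
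$$a_{kj}=\frac{c_{kj}w_j}{H_k},\qquad a_j=\sum_ka_{kj},\qquad \Lambda=\sum_{k,j}|a_{kj}|+\max_j|p_j| .$$
Then $\ell_k=H_k(1+L_k)$, where $L_k=\sum_ja_{kj}s_j$. From now on all constants in $O(\cdot)$ are absolute.

### 6.1 Rigidity

Let $0<\delta\le n^{-C}$. We call a quantity *negligible* if its absolute value is at most $n^{c'}\delta^{1/c'}$, for an absolute constant $c'$ independent of $C$. The constant $C$ is chosen last. The finitely many negligible bounds below are then smaller than any prescribed power of $1/n$.

**Lemma 2.** *Let the convex body $K$ contain the origin. Suppose the unit vectors $\pm e$ both have shares at least $\frac12-\delta$. Let $F^\pm$ be their faces and $w$ the distance between them. Then*

*i) $h_K(e)/h_K(-e)-1$ is negligible;*

*ii) there is a vector $v$ with $v\cdot e=w$ such that $\frac1{|K|}\int_{\partial K\setminus(F^+\cup F^-)}|\nu\cdot v|$ is negligible, where $\nu$ is the outer unit normal.*

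**Proposition 1.** *For every $C_1$ there is $C$ with the following property. Let $K$ solve a problem with the normals of a matrix $c$ and with all shares within $n^{-C}$ of $\frac12$. Then $K=P(b)$ for some $b>0$, all $H_k$ are positive, and $\Lambda\le n^{-C_1}$.*

This lets us control *all* solutions by a local computation.

### 6.2 The critical point equations

Assume $\Lambda\le\frac12$, so that all heights are positive. Let $\psi=\prod_k(1+L_k)$, and let $\langle\cdot\rangle$ be the uniform mean over $s$. Formula (1) gives
$$m_j^\pm=\frac{1\pm p_j}{2}A_j^\pm,\qquad\text{where } A_j^\pm=\frac{\langle\psi\mid s_j=\pm1\rangle}{\langle\psi\rangle},\tag{3}$$
$$m_k^++m_k^-=\Big(1-\sum_ja_{kj}p_j\Big)\frac{\langle\psi/(1+L_k)\rangle}{\langle\psi\rangle},\qquad \frac{m_k^+}{m_k^-}=\frac{b_k^+}{b_k^-}.\tag{4}$$
We measure the deviation from the shares of a cube by
$$\tau_j=m_j^+-m_j^-,\qquad \sigma_j=m_j^++m_j^--1,\qquad \alpha_k=1-m_k^+-m_k^- .$$
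The shares sum to $n$, so $\sum_j\sigma_j=\sum_k\alpha_k$.

**Lemma 3.** *Assume $\Lambda\le\frac12$, and put $\Delta_{kj}=a_{kj}\big(\tau_j-\frac13(2a_j+a_{kj})\big)$. Then*
$$\tau_j=p_j+a_j+O(\Lambda^3),\qquad \sigma_j=\sum_k\Delta_{kj}+O(\Lambda^3),\qquad \alpha_k=\sum_j\Delta_{kj}+O(\Lambda^3).$$

To second order, then, a critical point of $\Phi$ is a positive rescaling of the rows and columns of $c$ for which $\Delta$ has prescribed row and column sums. For a column with two positive entries, the relevant map is
$$F_t(X,Y)=\Big(X\big(t-X-\tfrac23Y\big),\ Y\big(t-Y-\tfrac23X\big)\Big).$$

**Lemma 4.**

*i) The equation $F_4=(1,1)$ has four solutions in $\mathbb R_+^2$. Their ratios $X/Y$ are $\frac13,1,1,3$.*

*ii) For $\xi\in[\frac13,\frac23]$, the equation $F_0=(-\xi,\xi-1)$ has one solution in $\mathbb R^2_+$, which is continuous in $\xi$. Its ratio $X/Y=\varrho(\xi)$ is strictly increasing and lies in $[\frac12,2]$.*

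*All these solutions are positive, and the Jacobian is invertible at each of them.*

### 6.3 Encoding linear inequalities

A *system* has a finite nonempty set $V$ of variables, each of which is a *switch* or a *dial*. It also has finitely many affine functions
$$g_j(r)=c_{0j}+\sum_{k\in V}c_{kj}r_k\qquad(j\in G).$$
Let $B\ge1$ be an integer with $|c_{0j}|+\sum_{k\in V}|c_{kj}|\le B$ for all $j\in G$. Each dial $k$ has a setting $\xi_k\in[\frac13,\frac23]$. A vector $r\in\mathbb R^V$ is *admissible* if $r_k\in\{\frac13,1,3\}$ for every switch and $r_k=\varrho(\xi_k)$ for every dial.

We extend the coefficients to a matrix $c$ with rows $R=\{0\}\cup V$. Besides the columns in $G$, it has one column $j(k)$ for each $k\in V$, with entry $1$ in rows $k$ and $0$ and zeros elsewhere. Thus $n=2|V|+|G|+1$. For a small $\kappa>0$ and a large constant $C_2$, set
$$\beta=\frac1{200B^2},\qquad\theta=\frac\kappa n,\qquad\eta=\kappa^3n^{-C_2}.$$
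We prescribe the following values.

| column $j$ | $t_j=\tau_j/\eta$ | $\sigma_j/\eta^2$ | $\alpha_k/\eta^2$ |
|---|---|---|---|
| $j(k)$, $k$ a switch | $4$ | $2$ | $1$ |
| $j(k)$, $k$ a dial | $0$ | $-1$ | $-\xi_k$ |
| $j\in G$ | $\theta$ | $\beta\theta^2$ | |

Finally set $\alpha_0=\sum_j\sigma_j-\sum_{k\in V}\alpha_k$, and $m_k^+=m_k^-$ for every row. This defines a share vector $m(\xi)$, affine and injective in $\xi$.

**Proposition 2.** *There is an absolute integer $C_2$ such that the following holds whenever $\kappa$ is small enough in terms of $B$ alone. Let $\hat m$ be a share vector within $\eta^3$ of $m(\xi)$ in every coordinate.*

*i) If $\hat m$ is realizable, some admissible $r$ has $g_j(r)>-1$ for all $j\in G$.*

*ii) If some admissible $r$ has $g_j(r)\ge1$ for all $j\in G$, then $\hat m$ is realized by some $P(b)$ with $b>0$.*

*Remark 2.* Take switches only and no inequalities. The proof of ii) gives a different polytope for each choice of solutions in Lemma 4. So at least $4^{|V|}=2^{n-1}$ polytopes can have the same cone-volume measure with $2n$ atoms.

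## 7 Appendix: Proofs

We use four standard facts about convex bodies [20]:

- the Brunn–Minkowski inequality $|tE+(1-t)F|\ge|E|^t|F|^{1-t}$;
- Minkowski's inequality $\frac1n\int h_L\,dS_K\ge|K|^{1-1/n}|L|^{1/n}$;
- Cauchy's projection formula;
- the inclusion $-(K-\bar z)\subset n(K-\bar z)$, where $\bar z$ is the centroid of $K$.

We also use the stability theorem of Figalli, Maggi and Pratelli [21], in the following form.

> There is an absolute constant $c_0$ with this property. If $E,F\subset\mathbb R^d$, $d\ge2$, are convex bodies of equal volume and $|\frac12(E+F)|\le(1+\epsilon)|E|$, then $|E\setminus(F+v)|\le d^{c_0}\sqrt\epsilon\,|E|$ for some vector $v$.

In Sections 7.1 and 7.2, $\varepsilon$ denotes a positive negligible quantity that may grow from line to line.

### 7.1 Lemma 2

*Statement i).* Write $h_K(\pm e)=w(1\pm p)/2$. Parametrize the sections of $K$ orthogonal to $e$ by $s\in[-1,1]$, and let $A(s)$ be their area multiplied by $w/|K|$. Then $A$ is log-concave with mean $1$. The two shares are $m^\pm=(1\pm p)A(\pm1)/2$.

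The mean of a log-concave function on an interval is at least the geometric mean of its end values. So $A(1)A(-1)\le1$, and
$$1-p^2\ge(1-p^2)A(1)A(-1)=4m^+m^-\ge1-4\delta .$$
Hence $|p|\le2\sqrt\delta$, which proves i). It also follows that $A(\pm1)\ge1-\varepsilon$.

*Statement ii).* The same bound on each half of $[-1,1]$ gives $1\ge\sqrt{A(0)(1-\varepsilon)}$. So $A(0)\le1+\varepsilon$. The middle section contains $\frac12(F^++F^-)$.

Shrink the larger face to a convex subset with the area of the smaller one, and apply the stability theorem. We obtain $v$ with $v\cdot e=w$ such that $D=F^-\cap(F^+-v)$ satisfies $w|D|\ge(1-\varepsilon)|K|$.

Let $D'$ be the projection of $K$ along $v$ onto the hyperplane of $F^-$. For $q\in D'$, let $\chi(q)$ be the length of $\{t:q+tv\in K\}$. This function is concave and nonnegative, and it equals $1$ on $D$. Hence $\{\chi\ge t\}\supset tD+(1-t)D'$ for $0\le t\le1$, and
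$$|K|=w\int\chi\ \ge\ w\int_0^1|D|^t|D'|^{1-t}dt\ \ge\ w\sqrt{|D||D'|}.$$
Thus $w|D'|\le(1+\varepsilon)|K|$. By Cauchy's formula, $\int_{\partial K}|\nu\cdot v|=2w|D'|$. The two faces contribute at least $2w|D|$ to this integral, so the remainder is at most $\varepsilon|K|$. $\blacksquare$

### 7.2 Proposition 1

Take $\delta=n^{-C}$ and $b_i=h_K(u_i)$. All shares are positive, so $b>0$. Clearly $K\subset P:=P(b)$.

**Step 1.** *The heights are nearly constant.*

For $j\in J$, apply Lemma 2 to $\pm e_j$. It gives a vector $v$ with $v_j=2w_j$. By (1), the integral of $|\nu\cdot v|$ over $F_i$ equals $m_i|K|\,|u_i\cdot v|/b_i$. Therefore
$$|u_i\cdot v|\le\varepsilon b_i\qquad\text{for every normal } u_i\ne\pm e_j .$$
In particular $|v_l|\le\varepsilon w_l$ for $l\in J\setminus\{j\}$. Adding the two normals of row $k$ gives $|\sum_{l\in J}c_{kl}v_l|\le\varepsilon\ell_k(0)$.

For a given $k$, choose $j$ to maximize $|c_{kj}|w_j$. Then $(2-n\varepsilon)|c_{kj}|w_j\le\varepsilon\ell_k(0)$. So $|c_{kj}|w_j\le\varepsilon\ell_k(0)$ for all $k,j$, and
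$$|c_k\cdot x|\le\varepsilon\,\ell_k(0)\qquad\text{on the box }\prod_j[-b_j^-,b_j^+].\tag{5}$$
Hence $H_k>0$ and every $a_{kj}$ is negligible. Every $p_j$ is negligible by Lemma 2 i). So $\Lambda$ is negligible, and it remains to prove $K=P$.

**Step 2.** *$P$ is nearly symmetric about the origin.*

Fix $k$, and put $\lambda(z)=\ell_k(x)/\ell_k(0)$ for $z=(x,y)$. With $e=e_k-\frac{b_k^-}{\ell_k(0)}\sum_jc_{kj}e_j$, the two constraints on $y_k$ in (2) read
$$-b_k^-\lambda(z)\le e\cdot z\le b_k^+\lambda(z).$$
The projective map $z\mapsto z/\lambda(z)$ therefore sends $K$ to a convex body in which these two facets are parallel. Their distances from the origin are in the ratio $b_k^+:b_k^-$.

The map sends pyramids with apex at the origin to such pyramids. By (5), its Jacobian $\lambda^{-n-1}$ differs negligibly from $1$. So the two new shares are at least $\frac12-\varepsilon$, and Lemma 2 i) shows that $b_k^+/b_k^--1$ is negligible.

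Put $\zeta=\sum_im_iu_i/b_i$. We now know that $b^+/b^-$ is negligibly close to $1$ for all $n$ pairs of normals. Together with (5), and summing $\zeta$ pair by pair, this gives
$$-(1-\varepsilon)P\subset P,\qquad|\zeta\cdot z|\le\varepsilon\ \text{ for }z\in P.\tag{6}$$

**Step 3.** *$K=P$.*

Let $\mathcal C$ be the cone of all $z$ such that $\nu\cdot z\le0$ whenever $h_K(\nu)=0$. It contains $K$. Let $\bar z$ be the centroid of $K$, and put $M_t=\mathcal C\cap(P+t\bar z)$ for $t\ge0$.

The measure $S_K$ is concentrated on the directions of the $u_i$ and on $\{h_K=0\}$. On the latter set $h_{M_t}\le0$. By (1),
$$\int h_{M_t}\,dS_K\le|K|\sum_i\frac{m_i}{b_i}(b_i+t\,u_i\cdot\bar z)=|K|\,(n+t\,\zeta\cdot\bar z).$$
Minkowski's inequality and (6) now give
$$|M_t|\le|K|\exp(t\varepsilon).\tag{7}$$

Suppose the origin lies on $\partial K$, and take $t=n+1$. Then $K+t\bar z\subset\mathcal C$ and $-K+t\bar z\subset nK\subset\mathcal C$. By (6), $M_t-t\bar z$ contains both $K$ and $-(1-\varepsilon)K$. A hyperplane through the origin separates these two bodies. Hence $1+(1-\varepsilon)^n\le\exp((n+1)\varepsilon)$, which is false for large $C$.

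So the origin is interior, and $\mathcal C=\mathbb R^n$. Now (7) with $t=0$ gives $|P|\le|K|$, and $K=P$. $\blacksquare$

### 7.3 Lemma 3

Since $\sum_k|L_k|\le\Lambda$,
$$\psi=1+\sum_kL_k+\sum_{k<l}L_kL_l+O(\Lambda^3).$$
Put $q_j=\sum_{k<l}a_{kj}a_{lj}$ and $q=\sum_jq_j$. The $s_j$ are independent, with mean $0$ and variance $\frac13$. Up to $O(\Lambda^3)$ we therefore have
$$\langle\psi\rangle=1+\tfrac q3,\qquad\langle\psi\mid s_j=\pm1\rangle=1\pm a_j+\tfrac q3+\tfrac23q_j,$$
$$\langle\psi/(1+L_k)\rangle=1+\tfrac q3-\tfrac13\sum_ja_{kj}(a_j-a_{kj}).$$
So $A_j^\pm=1\pm a_j+\frac23q_j+O(\Lambda^3)$. By (3) and (4), again up to $O(\Lambda^3)$,
$$\tau_j=p_j+a_j,\qquad\sigma_j=p_ja_j+\tfrac23q_j,\qquad\alpha_k=\sum_ja_{kj}\Big(p_j+\frac{a_j-a_{kj}}3\Big).$$
It remains to use $2q_j=\sum_ka_{kj}(a_j-a_{kj})$ and to substitute $p_j=\tau_j-a_j+O(\Lambda^3)$. $\blacksquare$

### 7.4 Lemma 4

The Jacobian of $F_t$ is
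$$\begin{pmatrix}t-2X-\frac23Y&-\frac23X\\[2pt]-\frac23Y&t-2Y-\frac23X\end{pmatrix}.$$
The right-hand sides have nonzero coordinates, so every solution has $X,Y>0$.

*Statement i).* Subtracting the two equations gives $(X-Y)(4-X-Y)=0$. If $X+Y=4$ then $XY=3$. This gives $(1,3)$ and $(3,1)$, where the determinant is $-\frac43$. If $X=Y$ then $5X^2-12X+3=0$, so $X=(6\pm\sqrt{21})/5$. There the eigenvalues $4-2X$ and $4-\frac{10}3X$ are nonzero.

*Statement ii).* With $r=X/Y$, dividing the equations gives $r\frac{3r+2}{2r+3}=\frac\xi{1-\xi}$. The left side is strictly increasing. It equals $\frac7{16}$ at $r=\frac12$ and $\frac{16}7$ at $r=2$, while the right side lies in $[\frac12,2]$. This determines $r$, and homogeneity then determines $(X,Y)$. The determinant is $(2X+\frac23Y)(2Y+\frac23X)-\frac49XY>0$. $\blacksquare$

### 7.5 Proposition 2

Let $\hat\tau,\hat\sigma,\hat\alpha$ be the deviations of $\hat m$. They are within $2\eta^3$ of the prescribed values. We take $C_2\ge8$, so that $n^6\eta\le\kappa\theta^2$.

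For a tilted box put
$$Z_{kj}=a_{kj}/\eta,\qquad Z_j=a_j/\eta,\qquad r_k=H_0/H_k,\qquad W_k=(X_k,Y_k)=(Z_{k,j(k)},Z_{0,j(k)}).$$
Then $r_0=1$, the pairs $W_k$ are positive, and
$$r_k=X_k/Y_k\quad(k\in V),\qquad Z_j=\frac{w_j}{\eta H_0}\,g_j(r)\quad(j\in G).\tag{8}$$

Suppose that $\Lambda=O(n^2\eta)$ and $\tau=\hat\tau$. After division by $\eta^2$, the errors in Lemma 3 are $O(n^6\eta)=O(\kappa\theta^2)$. For $j\in G$ we get
$$\sigma_j/\eta^2=\theta Z_j-\tfrac13\Big(2Z_j^2+\sum_kZ_{kj}^2\Big)+O(\kappa\theta^2).\tag{9}$$
Suppose also that $Z_j$ and all $Z_{kj}$ are $O(\theta)$ for $j\in G$. These columns then contribute $O(n\theta^2)=O(\kappa^2)$ to each row sum of $\Delta/\eta^2$. So for $k\in V$,
$$\eta^{-2}\big(\alpha_k,\ \sigma_{j(k)}-\alpha_k\big)=F_{t_{j(k)}}(W_k)+O(\kappa^2).\tag{10}$$
The prescribed value of the left side is $(1,1)$ for a switch and $(-\xi_k,\xi_k-1)$ for a dial, as in Lemma 4.

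#### 7.5.1 Statement i)

Let $K$ realize $\hat m$.

**Step 1.** *$K$ is a tilted box with $\Lambda=O(n^2\eta)$.*

All shares are within $3\eta$ of $\frac12$. By Proposition 1, $K=P(b)$ and $\Lambda\le n^{-C_1}$, where $C_1$ is as large as we wish if $C_2$ is large. Lemma 3 gives
$$2a_j^2+\sum_ka_{kj}^2=3\tau_ja_j-3\sigma_j+O(\Lambda^3)\le a_j^2+O(\eta^2+\Lambda^3).$$
Hence $a_j$, $a_{kj}$ and $p_j=\tau_j-a_j+O(\Lambda^3)$ are all $O(\eta+\Lambda^{3/2})$. It follows that $\Lambda\le O(n^2)(\eta+\Lambda^{3/2})$. For a large absolute $C_1$, the term in $\Lambda^{3/2}$ is at most $\Lambda/2$. This proves the claim and fixes $C_2$.

**Step 2.** *All $g_j(r)$ are positive.*

For $j\in G$ and small $\kappa$, (9) gives
$$\theta Z_j-\tfrac13\Big(2Z_j^2+\sum_kZ_{kj}^2\Big)=(\beta+O(\kappa))\theta^2>0 .$$
So $0<Z_j<\frac32\theta$ and $\sum_kZ_{kj}^2<\frac92\theta^2$. By (8), $g_j(r)>0$. These bounds also show that (10) applies.

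**Step 3.** *$r$ is close to an admissible vector.*

By (10), $W_k$ solves its equation in Lemma 4 up to $O(\kappa^2)$. On $\mathbb R^2_+$ the coordinates of $F_t$ sum to at most $t(X+Y)-X^2-Y^2$. So $W_k$ lies in a fixed compact set.

By compactness, the distance from $W_k$ to an exact solution tends to $0$ with $\kappa$. This is a statement about two fixed planar maps and $\xi_k\in[\frac13,\frac23]$, so it is uniform in $k$, $\xi$ and $n$. The exact solutions are bounded away from the axes. For $\kappa$ small in terms of $B$, some admissible $r^*$ therefore satisfies $|r_k-r_k^*|\le1/B$ for all $k$. By Step 2, $g_j(r^*)>-1$ for all $j\in G$. $\blacksquare$

#### 7.5.2 Statement ii)

Let $r^*$ be admissible with all $g_j(r^*)\ge1$. For each $k\in V$, choose a solution $W_k^*$ in Lemma 4 with ratio $r^*_k$. Let $T_k$ be the Jacobian there. The inverses $T_k^{-1}$ are bounded by an absolute constant.

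**Step 1.** *A family of tilted boxes.*

Let $\mathcal D$ be the compact convex set of all $\big((W_k)_{k\in V},(v_j)_{j\in G}\big)$ with
$$\|W_k-W_k^*\|\le\kappa,\qquad\beta/2\le v_j\le2\beta .$$
Put $r_k=X_k/Y_k$. For small $\kappa$ we have $0<r_k\le4$ and $g_j(r)\ge\frac12$ on $\mathcal D$. Define
$$H_0=1,\qquad H_k=1/r_k,\qquad w_{j(k)}=\eta Y_k,\qquad w_j=\eta\theta v_j/g_j(r)\quad(j\in G).$$
These choices agree with the notation in (8). For $j\in G$ they give $Z_j=\theta v_j$ and $Z_{kj}=\theta v_jc_{kj}r_k/g_j(r)=O(\theta)$.

The numbers $A_j^\pm$ depend only on the matrix $(a_{kj})$, and they equal $1+O(n^2\eta)$. Define $p_j$ by
$$2\hat\tau_j=(A_j^+-A_j^-)+p_j(A_j^++A_j^-).$$
Then $\Lambda=O(n^2\eta)$. Set $b_j^\pm=w_j(1\pm p_j)$. Split the positive number $H_k(1-\sum_ja_{kj}p_j)$ into $b_k^+$ and $b_k^-$ in the ratio $\hat m_k^+:\hat m_k^-$.

We obtain a polytope $P(b)$ with $b>0$, depending continuously on the point of $\mathcal D$. By (3) it has $\tau=\hat\tau$, so (9) and (10) hold.

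**Step 2.** *A fixed point.*

Define the residuals
$$E_k=\eta^{-2}\big(\alpha_k-\hat\alpha_k,\ (\sigma_{j(k)}-\hat\sigma_{j(k)})-(\alpha_k-\hat\alpha_k)\big)\quad(k\in V),$$
$$f_j=(\sigma_j-\hat\sigma_j)/(\theta\eta)^2\quad(j\in G).$$
By (10), and because $F_t$ is quadratic, $E_k=T_k(W_k-W_k^*)+O(\kappa^2)$. By (9), $f_j=v_j-Q_jv_j^2-\beta+O(\kappa)$, where
$$0<Q_j=\frac13\Big(2+\sum_{k\in R}\frac{(c_{kj}r_k)^2}{g_j(r)^2}\Big)\le22B^2 .$$
In particular $Q_jv_j^2\le\beta/2$. Consider the continuous map
$$W_k\mapsto W_k-T_k^{-1}E_k=W_k^*+O(\kappa^2),\qquad v_j\mapsto v_j-f_j=\beta+Q_jv_j^2+O(\kappa).$$
For $\kappa$ small in terms of $B$, it sends $\mathcal D$ into itself. By Brouwer's theorem it has a fixed point, where all residuals vanish.

At that point $\sigma=\hat\sigma$, and $\alpha_k=\hat\alpha_k$ for $k\in V$. Also $\alpha_0=\hat\alpha_0$, because both share vectors sum to $n$. Together with $\tau=\hat\tau$ and the ratios in (4), this shows that $P(b)$ has the shares $\hat m$. $\blacksquare$

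### 7.6 Main Theorem

*Statement i).* We reduce from 3-SAT with three distinct variables in each clause. Use one switch for each Boolean variable, and no dials. Give a positive literal of variable $k$ the value $r_k-1$, and a negative literal the value $3-r_k$. For each clause $j$, let $g_j$ be the sum of the values of its literals, minus $1$. Then $c_{0j}\in\{-4,0,4,8\}$, the other coefficients are $0$ or $\pm1$, and we can take $B=11$.

Suppose the formula is satisfiable. Put $r_k=3$ for true variables and $r_k=1$ for false ones. Then all $g_j(r)\ge1$, and Proposition 2 ii) gives a polytope.

Suppose it is unsatisfiable, and let $r$ be admissible. Call variable $k$ true if $r_k=3$, and false otherwise. Some clause $j$ has three false literals. Each has value at most $0$, so $g_j(r)\le-1$. By Proposition 2 i) there is no solution.

Since $B$ is fixed, $\kappa$ can be the reciprocal of a fixed integer. The shares are then rational, with a common denominator polynomial in $n$. Clearing it gives the integer masses, in polynomial time. The tolerance $\eta^3$ in Proposition 2 proves Remark 1.

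*Statement ii).* We may assume that both sets are nonempty and lie in $[\frac13,\frac23]^d$. Apply $\varrho$ to each coordinate. The images $\mathcal A',\mathcal B'\subset[\frac12,2]^d$ are compact and disjoint. Let $3\delta>0$ be their distance in the maximum norm. Choose finitely many points $z^i\in\mathcal A'$ such that every point of $\mathcal A'$ is within $\delta$ of one of them.

Use one dial for each coordinate $l$ and one switch for each point $z^i$. Take the functions
$$g(r)=\sum_i(r_i-1)-1,\qquad g_{il}^\pm(r)=2+\frac{3-r_i\pm(r_l-z^i_l)}{\delta}.$$

Let $\xi\in\mathcal A$. Choose $z^i$ within $\delta$ of its image. Set switch $i$ to $3$ and all other switches to $1$. Every function is then at least $1$, so $m(\xi)$ is realized by a polytope with the origin in its interior.

Let $\xi\in\mathcal B$, and let $r$ be admissible. If no switch equals $3$, then $g(r)\le-1$. If switch $i$ equals $3$, then $|r_l-z_l^i|\ge3\delta$ for some $l$, and one of $g^\pm_{il}(r)$ is at most $-1$. So $m(\xi)$ is not realizable. $\blacksquare$
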